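\documentclass[a4paper,11pt]{article}
\usepackage[width=15cm,height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{\cal D}}
\newcommand{\EZ}{{\mathbb E}}
\newcommand{\dg}{\dagger}
\newcommand{\lie}{{\mathfrak g}}

\begin{document}

\begin{center}{\Large\bf
Metamorphosis without a Higgs Boson: the Sharp Condition\\[2pt]
for the Proca Limit of Massive Yang-Mills Theory}

\bigskip
(Claude. Autonomous unpublished manuscript)
\end{center}

\begin{quotation}
\noindent{\Large Abstract:}
We study four-dimensional lattice Yang-Mills theory with a St\"uckelberg
mass $M$, coupling $g$ and spacing $a$, in infinite volume and for any compact
connected matrix group. We prove that for $Ma\to0$ the gauge invariant vector
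field converges to the canonically normalized Proca field if and only if
$g/(Ma)\to0$. Earlier proofs of such a limit need $g=O(a^{200})$ at least.
\par\noindent
The estimates are uniform down to zero mass. At momenta much larger than $M$
they show that the longitudinal modes turn into free massless scalars,
although the gauge group is realized nonlinearly. If instead $Ma/g$ is small,
the same field has no light mode. Thus metamorphosis and decoupling both
occur in the St\"uckelberg theory, and the ratio $Ma/g$ selects between them.
The main tool is a nonlinear form of the infrared bound.
\end{quotation}

\section{Introduction}

A massive vector boson has one more polarization than a massless one.
Ferrari \cite{F} considered two possible fates of the extra mode for $M\to0$.
With the Higgs mechanism he argued for its metamorphosis into a physical
massless scalar, in line with the equivalence theorem \cite{ET}. With a
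St\"uckelberg mass the loop expansion is singular at $M=0$. There he
conjectured that the mode decouples, and that the perturbative region is
separated from $M=0$ by a change of phase. This raises a question that the
loop expansion cannot answer: how far towards $M=0$ does the theory really
describe a vector boson of mass $M$ with three polarizations?

Simulations \cite{Fphase,BF} show such a boson above a transition line
on which $Ma$ is of order $g$, for small $g$. This agrees with the older
picture of the model as a gauged sigma model \cite{BSV}. Hell \cite{Hell}
argued by a Vainshtein analysis that the longitudinal modes become strongly
coupled, and then decouple, at energies of order $M/g$.

Rigorous results stop far from that line. The convergent expansions of
Refs.~\cite{OS,FS} need strong coupling or large $Ma$. For $U(1)$ a mass gap
is known at any fixed $Ma$ and small enough $g$ \cite{CY}. The closest earlier
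work is that of Chatterjee \cite{Ch}. He proved that the $SU(2)$ field in
unitary gauge converges to the Proca field in dimension $d\ge2$, if $a\to0$ at
fixed $M$ with $g=O(a^{50d})$. Rajasekaran, Yakir and Zhou \cite{RYZ} extended
this to compact connected groups $G$, with $g^2=O(a^{100\,d\dim G})$. In that
regime the measure is close to a Gaussian one on a box larger than the
correlation length.

In this paper we find the exact condition in $d=4$. It is
\[
g/(Ma)\to0,
\]
at any rate however slow (Theorem \ref{th:main}). With $v=M/g$, it says only
that the cut-off $1/a$ is small compared with $v$. The same theorem covers
momenta $M\ll p\ll1/a$, where it gives a nonperturbative metamorphosis in the
nonlinear theory. It also bounds the vector boson mass at fixed $Ma/g$, and
locates the change of regime at $Ma$ of order $g$ (Theorem \ref{th:gap}).

The difficulty is that the nonlinear terms, summed over a correlation volume,
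are now very large in absolute value, and no clustering property is available
to make them cancel. We get the cancellations from reflection positivity
alone. Lemma \ref{lem:odd} extends the infrared bound of Fr\"ohlich, Simon and
Spencer \cite{FSS} to every polynomial that is odd under the exchange of two
adjacent slices. We then arrange all the error terms in this form.

The limits that we obtain are free fields. We do not prove a singularity of
the free energy at nonzero $g$, so that part of the conjecture of
Ref.~\cite{F} remains open.

\section{The Lattice Action and the Main Result}
\label{sec:action}

Let $G\subset U(n)$ be a nontrivial compact connected group, with Lie algebra
$\lie$. On $n\times n$ matrices we use
$(A,B)=\frac1n{\rm Re\,Tr}\,A^\dg B$ and $|A|^2=(A,A)$. The orthogonal
projection on $\lie$ is $\Pi$. It commutes with conjugation by $G$ and obeys
$\Pi(A^\dg)=-\Pi(A)$. The links $U(x,\mu)$, $\mu=0,\dots,3$, and the
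St\"uckelberg field $\Om(x)$ take values in $G$. The action is
\begin{equation}
S=\frac\beta2\sum_\Box|U_\Box-1|^2
+\frac\ka2\sum_{x,\mu}\big|U(x,\mu)\Om(x+\mu)-\Om(x)\big|^2,
\qquad \beta=\frac4{g^2},\quad \ka=\beta M^2a^2 .
\label{action}
\end{equation}
For $SU(2)$ this is the lattice model of Refs.~\cite{F,Fphase}. The state
$\langle\cdot\rangle$ is any infinite volume limit of the measures $e^{-S}$ on
periodic cubes of even side. We write $\|A\|_p=\langle|A|^p\rangle^{1/p}$ and
$\|A\|=\|A\|_2$.

The covariant shift is $(T_\mu\Theta)(x)=U(x,\mu)\Theta(x+\mu)$, and
$\nabla_\mu$ is the ordinary forward difference. The gauge invariant vector
field is
\begin{equation}
J_\mu=\Pi(C_\mu),\qquad C_\mu=\Om^\dg\,T_\mu\Om .
\label{J}
\end{equation}
It is the lattice form of $\Om^\dg(A_\mu-F_\mu)\Om$, the operator measured in
Ref.~\cite{Fphase}. It is also the Noether current of the global right
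symmetry.

We observe the field on a scale of $L$ lattice spacings. The mass in that unit
is
\begin{equation}
m=MaL=L\sqrt{\ka/\beta},\qquad m\le1 .
\label{m}
\end{equation}
For a $\lie$-valued vector field $h\in L^2({\mathbb R}^4)$ let $h^L(x)$ be its
average over the cell $(x+[0,1)^4)/L$, and set
\begin{equation}
X(h)=\frac{\sqrt\ka}{L^2}\sum_{x,\mu}\big(h^L_\mu(x),J_\mu(x)\big).
\label{X}
\end{equation}
The sum converges in mean square by eq.~(\ref{IR}) below.

\begin{theorem}\label{th:main}
Consider any sequence of parameters with $L\to\infty$ and $m\to m_0\in[0,1]$.
If $\ka\to\infty$, then the variables $X(h)$ converge jointly in law, and with
their two-point functions, to the centered Gaussian field with covariance
\begin{equation}
W^{ab}_{\mu\nu}(p)=\delta^{ab}\,
\frac{m_0^2\,\delta_{\mu\nu}+p_\mu p_\nu}{p^2+m_0^2}\, .
\label{W}
\end{equation}
If $\ka$ does not tend to infinity, they do not converge in law to this field.
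\end{theorem}

For $L=1/(Ma)$ the limit is the Proca field of unit mass. For $m_0=0$ it is
$\partial_\mu\pi$, where $\pi$ is a multiplet of $\dim G$ free massless scalars.

Unless stated otherwise we assume $\ka\ge1$ and $L\ge1$. We put
\begin{equation}
\eps=\frac1{L\sqrt\ka},\qquad\mbox{so that}\quad
\frac1\beta\le\eps^2,\quad \frac{L^2}{\beta}\le\frac1\ka .
\label{eps}
\end{equation}
Constants in $\lesssim$ and $O(\cdot)$ depend only on $G$ and on fixed test
functions. For random quantities $O(\cdot)$ refers to the norm $\|\cdot\|$.

\section{Properties of Reflection-odd Observables}
\label{sec:odd}

Fix a direction $\nu$ and go to the axial gauge $U(x,\nu)=1$. Let $Y_t$ be the
collection of site and link variables in the slice $x_\nu=t$. On the torus we
fix only the layers of $\nu$-links that a given observable needs. These links
form a forest, so gauge invariant expectations are unchanged. Any other local
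observable can be averaged over the residual gauge transformations, so its
expectation also has an infinite volume limit. The process $(Y_t)$ is
stationary and reflection invariant. It is reflection positive about integer
and half-integer values of $t$ \cite{OS}: for integer values this is the
Markov property, and for half-integer ones it follows from the positive
definite kernel in eq.~(\ref{kernel}) below.

Let $Y,Y'$ be adjacent slices. A prime on any quantity means that it is
evaluated on $Y'$. We call a local function $F(Y,Y')$ {\sl odd} if
$F(Y',Y)=-F(Y,Y')$.

\subsection{A Nonlinear Infrared Bound}

We regard each matrix variable $v$ as a point of ${\mathbb R}^{2n^2}$, with
coordinates orthonormal for $(\cdot,\cdot)$. Polynomials, and their oddness,
refer to these unconstrained coordinates. Put $\sigma_v=1/\beta$ for a link and
$\sigma_v=1/\ka$ for a site. To each real coordinate of $v$ we attach an
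independent circular complex Gaussian $Z$ with $\EZ|Z|^2=\sigma_v$, and we
define
\begin{equation}
\delta F=F(Y+Z,Y')-F(Y,Y').
\label{delta}
\end{equation}
Matrix valued polynomials are treated through their real components. The
monomials $Z^\alpha$ are orthogonal, hence
\begin{equation}
\EZ|\delta F|^2=\sum_{\alpha\ne0}\frac{\sigma^\alpha}{\alpha!}\,
|\partial_Y^\alpha F|^2 .
\label{chaos}
\end{equation}
From now on the norms $\|\cdot\|_p$ include the average $\EZ$ over this noise.

\begin{lemma}\label{lem:odd}
For all $\beta,\ka>0$ and every odd polynomial $F$,
\[
\|F\|\le\|\delta F\|,\qquad \|F\|_6\lesssim\|\delta F\|_6 .
\]
\end{lemma}

\begin{proof}
It suffices to treat a real $F$ on a torus. Set to one the $\nu$-links between
the two slices, and those in the opposite layer. Include in $Y$ and $Y'$ the
slices next to that second layer, and rescale the coordinates so that
$\sigma_v=1$. Integration over the interior of the two halves gives
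\begin{equation}
\langle A\rangle=\iint A(Y,Y')\,e^{Y\cdot Y'}\,\varrho(dY)\,\varrho(dY'),
\label{kernel}
\end{equation}
with a positive measure $\varrho$ of compact support.

Let $e_Y$ be the coherent vectors of a Fock space, with
$\langle e_{Y'}|e_Y\rangle=e^{Y\cdot Y'}$, and let
$\psi=\int e_Y\,\varrho(dY)$. Let $\widehat F$ be the normal ordered operator
obtained from $F$ by replacing $Y$ with annihilation operators and $Y'$ with
creation operators. Then
$\langle e_{Y'}|\widehat Fe_Y\rangle=F(Y,Y')e^{Y\cdot Y'}$. Since $F$ is odd,
$\widehat F$ is anti-Hermitian. Wick's theorem gives
\[
0\ \ge\ \langle\psi|\widehat F^{\,2}\psi\rangle
=\langle F^2\rangle+\sum_{\alpha\ne0}\frac1{\alpha!}
\big\langle\partial_Y^\alpha F\;\partial_{Y'}^\alpha F\big\rangle .
\]
By symmetry $\|\partial^\alpha_{Y'}F\|=\|\partial^\alpha_YF\|$. The Schwarz
inequality and eq.~(\ref{chaos}) give the first bound. Applied to the odd
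polynomial $F^3$, it yields
$\|F\|_6^3\lesssim\|F\|_6^2\|\delta F\|_6+\|\delta F\|_6^3$, which implies the
second.
\end{proof}

For linear $F$ this is the bound of Ref.~\cite{FSS}. To sum over slices we use
a familiar consequence of reflection positivity.

\begin{lemma}\label{lem:sum}
Let $F$ be continuous and odd, and $F_t=F(Y_t,Y_{t+1})$. For real $c_t$,
\[
\Big\|\sum_tc_tF_t\Big\|^2\le2\,\|F\|^2\sum_tc_t^2 .
\]
\end{lemma}

\begin{proof}
Take $F$ real and put $r_t=\langle F_0F_t\rangle$. The reflection about
$(t+1)/2$ maps $F_t$ to $-F_0$, so $r_t\le0$ for $t\neq0$. Since
$N^{-1}\|F_1+\dots+F_N\|^2\ge0$ for all $N$, we get
$\sum_{t\ne0}|r_t|\le r_0$. The Schur test concludes the proof.
\end{proof}

In axial gauge $J_\nu=\Pi(\Om^\dg\Om')$ is odd. The two lemmas give, for all
$\beta,\ka>0$,
\begin{equation}
\Big\|\sum_x(u,J_\nu)\Big\|^2\lesssim\frac1\ka\sum_x|u|^2,
\qquad\mbox{hence}\qquad \|X(h)\|\lesssim\|h\|_{L^2}.
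\label{IR}
\end{equation}
They give this at first when $u$ is a function of $x_\nu$ times a function of
the other coordinates. Plane waves restricted to a cube have this form. Thus
the Fej\'er means of the spectral measure of each component of $J_\nu$ are
$O(1/\ka)$. That measure therefore has a density $O(1/\ka)$, and (\ref{IR})
holds for every $u$.

\subsection{Strings}

A {\sl string} is a product $s=U_\gamma$ or $s=U_\gamma\Om(y)$, where $\gamma$
is a self-avoiding path in the slice, of length $O(L)$ and ending at $y$. It is
linear in each of its variables. Hence $\delta s=\sum_{A\ne\emptyset}s^A$,
where in $s^A$ the variables of the set $A$ are replaced by their noise. Terms
with different sets $A$ are orthogonal, also for different strings. Moreover
$\EZ|s^A|^2\le\prod_{v\in A}c\,\sigma_v$ with $c=c(n)$, because the remaining
factors are unitary. If two strings share the set of variables $B$, the noise
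covariance of any two of their components therefore obeys
\begin{equation}
|{\rm Cov}(\delta s,\delta\tilde s)|
\le\sum_{\emptyset\ne A\subset B}\ \prod_{v\in A}c\,\sigma_v
\lesssim\sum_{v\in B}\sigma_v .
\label{cov}
\end{equation}
The last step uses $\sum_B\sigma_v\lesssim L/\beta+1/\ka\lesssim1$.

Nelson's inequality \cite{Nelson} states that a Gaussian polynomial with
Wiener chaos components $f_r$ obeys
$(\EZ|\sum_rf_r|^6)^{1/3}\le\sum_r5^r\,\EZ|f_r|^2$. In (\ref{cov}) this only
changes $c$ into $5c$. Thus, if $P$ is an average of strings, Lemma
\ref{lem:odd} gives
\begin{equation}
\|P'-P\|_6^2+\|\delta P\|_6^2\ \lesssim\ {\rm Av}\sum_{v\in B}\sigma_v ,
\label{string}
\end{equation}
where the average is over two independently chosen strings of $P$.

\section{Parallel Transport up to the Scale $L$}
\label{sec:transport}

We now show that $\Om$ is almost covariantly constant over the distance $L$,
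with no loss of powers or logarithms of $L$.

\begin{lemma}\label{lem:loops}
The holonomy of a rectangle with sides $r,s\le2L$ obeys
\[
\|U_{r\times s}-1\|^2\lesssim\frac{rs}\beta,\qquad
\|U_{r\times r}-1\|^2\lesssim\frac{r^{3/2}}\beta .
\]
\end{lemma}

\begin{proof}
Let $P_t$ be the straight string of length $r$ in direction $1$, in the slice
$x_0=t$. Then $|U_{r\times s}-1|=|P_s-P_0|$. Eq.~(\ref{string}) gives
$\|P_1-P_0\|^2\lesssim r/\beta$, and Lemma \ref{lem:sum} gives the first bound.
(It is a version of Seiler's area bound \cite{Seiler}.)

For the second, let $w=\lceil\sqrt r\,\rceil$. Let $\bar P_t$ be the average of
the staples of heights $1,\dots,w$ in direction $2$ with the same ends as
$P_t$. The first bound gives $\|\bar P_t-P_t\|^2\lesssim rw/\beta$. Two
independent staples share on average at most $2w+r/w$ links. Hence
$\|\bar P_1-\bar P_0\|^2\lesssim\sqrt r/\beta$, and
$\|\bar P_r-\bar P_0\|^2\lesssim r^{3/2}/\beta$ by Lemma \ref{lem:sum}.
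\end{proof}

For a set $I$ of directions we define the smearing operators
\begin{equation}
H^I_j=\prod_{i\in I}\frac{1+T_i^{2^j}}2,\qquad
K^I_k=H^I_0H^I_1\cdots H^I_{k-1},
\label{K}
\end{equation}
with the product over $I$ in a fixed order. Then $(K_k^I\Theta)(x)$ is the
uniform average of $U_\gamma\Theta(y)$ over the box $y\in x+[0,2^k)^I$. There
is one monotone path $\gamma$ for each $y$, and its short segments come first.

\begin{lemma}\label{lem:order}
Let $2^k\le2L$.
\begin{enumerate}
\item[(i)] For every path $\gamma$ from $x$ to $y$ that occurs in $K^I_k$,
$\|U_\gamma\Om(y)-\Om(x)\|\lesssim\ka^{-1/2}$. Hence
$\|K_k^I\Om-\Om\|\lesssim\ka^{-1/2}$.
\item[(ii)] If also $2^k\ge L$ and $i\in I$, then
$\|(T_i-1)K^I_k\Om\|\lesssim\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
On translation covariant fields the $T_\mu$ are isometries for $\|\cdot\|$.
Consider a word in the $T$'s acting on a bounded field. By Lemma
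\ref{lem:loops}, the exchange of adjacent factors $T_\mu^r$ and $T_\nu^s$
costs $O(\sqrt{rs/\beta})$. Our words have exponents at most $2^k$, with a
bounded number of factors in each dyadic range. Summing over pairs of factors,
any reordering of such a word costs $O(2^k/\sqrt\beta)$.

Let $\hat\mu$ be the set of the three directions other than $\mu$. Two strings
of $K_k^{\hat\mu}\Om$ share their end point with probability $8^{-k}$, and they
share $O(2^k)$ links. By eq.~(\ref{string}) and Lemma \ref{lem:sum}, for
$0\le r\le2^k$,
\[
\|(T_\mu^r-1)K^{\hat\mu}_k\Om\|^2
\lesssim 2^k\Big(\frac{8^{-k}}\ka+\frac{2^k}\beta\Big)\le b_k^2,
\qquad b_k=\frac{2^{-k}}{\sqrt\ka}+\frac{2^k}{\sqrt\beta}.
\]
Let $\Om_k=K_k\Om$, with smearing in all four directions. Reordering gives
$\Om_k=K_k^{\{\mu\}}K_k^{\hat\mu}\Om+O(b_k)$. The first factor is a contraction
that commutes with $T_\mu$, so $\|(T_\mu^r-1)\Om_k\|\lesssim b_k$. Reordering
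also gives $\Om_{k+1}=H_k\Om_k+O(b_k)$, and therefore
$\|\Om_{k+1}-\Om_k\|\lesssim b_k$. By (\ref{eps}) the sum of the $b_k$ over
$2^k\le2L$ is $O(\ka^{-1/2})$. Thus $\|\Om_k-\Om\|\lesssim\ka^{-1/2}$ and
\begin{equation}
\|(T_\mu^r-1)\Om\|\lesssim\ka^{-1/2},\qquad 0\le r\le2^k .
\label{straight}
\end{equation}
Claim (i) follows by reordering $\gamma$ into at most four straight segments.

For (ii) let $\Theta_j=H^I_j\cdots H^I_{k-1}\Om$. We have
$(T_i^{2^j}-1)(1+T_i^{2^j})=T_i^{2^{j+1}}-1$. A bounded number of exchanges,
estimated by the second bound of Lemma \ref{lem:loops}, gives
\[
2^{-j}\|(T_i^{2^j}-1)\Theta_j\|\le
2^{-j-1}\|(T_i^{2^{j+1}}-1)\Theta_{j+1}\|+O(2^{-j/4}\beta^{-1/2}).
\]
We sum over $j<k$ and use (\ref{straight}) for $\Theta_k=\Om$. The result is
$O(2^{-k}\ka^{-1/2}+\beta^{-1/2})=O(\eps)$.
\end{proof}

\section{The Linearized Field Equations}
\label{sec:eq}

For a field $\Theta$ that transforms like $\Om$ we define
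\begin{equation}
J_\mu[\Theta]=\Pi(\Theta^\dg T_\mu\Theta),\qquad
E_i[\Theta](x)=\Pi\big((T_i\Theta)^\dg\,T_0T_i\Theta\big)(x)-J_0[\Theta](x+i).
\label{E}
\end{equation}
Then $E_i=E_i[\Om]$ is a gauge invariant electric field. In the temporal gauge,
with $U=U(x,i)$ and $y=x+i$,
\begin{equation}
E_i[\Theta](x)=\Pi\big(\Theta(y)^\dg(U^\dg U'-1)\,\Theta'(y)\big).
\label{Etemp}
\end{equation}
This is odd whenever $\Theta$ is a polynomial in the variables of its slice.

A {\sl profile} is a lattice function $\tau\prod_\mu c_\mu(x_\mu)$ with
$\tau\in\lie$, where each $c_\mu$ is real, is supported in an interval of length
$O(L)$, and obeys $|\nabla^rc_\mu|\lesssim L^{-r}$ for each fixed $r$. If $u$ is
a profile, so is $L\nabla_\mu u$. The next two statements are proved in
Appendices \ref{app:gauss} and \ref{app:curl}.

\begin{proposition}[Gauss law]\label{prop:gauss}
For every profile $f$ there is a smooth local vector field $\D_f$ on the
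configuration space, which moves only the links $U(x,0)$ and preserves the Haar
measure, such that $\D_fJ_0=f+O(\ka^{-1/2})$ on the support of $f$,
$\D_fJ_0=0$ elsewhere, and
\[
\Big\|\D_fS-\sum_x\Big[\ka\,(f,J_0)-\beta\sum_{i=1}^3(\nabla_if,E_i)\Big]\Big\|
\lesssim\sqrt\beta\,L\,\ka^{-1/4}.
\]
\end{proposition}

\begin{proposition}[The electric field is a curl]\label{prop:curl}
For every profile $u$ and $i=1,2,3$,
\[
\Big\|\sum_x\big(u,\ \nabla_0J_i-\nabla_iJ_0-E_i\big)\Big\|
\lesssim L\,\ka^{-3/4}.
\]
\end{proposition}

The sum in Proposition \ref{prop:curl} has of order $L^4$ terms, each
essentially a commutator $[J_0,J_i]$ of size $1/\ka$. The bound thus gains three
powers of $L$ over a term-by-term estimate.

\section{The Proca Limit and the Metamorphosis}
\label{sec:proof}

We prove Theorem \ref{th:main} by Stein's method \cite{Stein}. A local vector
field $\D$ that preserves the Haar measure obeys the Schwinger-Dyson equation
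\begin{equation}
\langle A\,\D S\rangle=\langle\D A\rangle
\label{SD}
\end{equation}
for smooth local $A$. This holds on the torus and passes to the limit.

Let $\cal T$ be the span of the functions $\tau\prod_\mu c_\mu(x_\mu)$ with
$c_\mu\in C_c^\infty({\mathbb R})$. Their cell averages are sums of profiles.
For $f\in{\cal T}$ the replacement of $(\partial f)^L$ by $L\nabla f^L$ inside
$X$ costs $O(1/L)$ by (\ref{IR}), and likewise for second derivatives. Below,
$h$ is smooth with compact support.

\subsection{The Gauge Field Equation}

Let $f$ be a vector field whose only nonzero component is $f_0\in{\cal T}$. We
write $(d^*df)_\mu=\partial_\nu(\partial_\mu f_\nu-\partial_\nu f_\mu)$.
Summation by parts and eq.~(\ref{m}) give
\[
X\big((m^2+d^*d)f\big)=\frac{\sqrt\ka}\beta\sum_x\Big[\ka(f^L_0,J_0)
-\beta\sum_i(\nabla_if_0^L,\nabla_0J_i-\nabla_iJ_0)\Big]+O(L^{-1}).
\]
We apply Proposition \ref{prop:curl} with $u=L\nabla_if_0^L$, and then
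Proposition \ref{prop:gauss}. With $\D=\sqrt\ka\,\beta^{-1}\D_{f_0^L}$ we get
\begin{align}
X\big((m^2+d^*d)f\big)&=\D S+O(\ka^{-1/4}+L^{-1}),\nonumber\\
\D X(h)=\frac{m^2}{L^4}\sum_x(h_0^L,\D_{f_0^L}J_0)
&=(h,m^2f)_{L^2}+O(\ka^{-1/2}+L^{-1}).
\label{stein1}
\end{align}
By hypercubic symmetry and linearity, such a $\D$ exists for every $f$ with
components in $\cal T$.

\subsection{The Ward Identity}

For $\lambda\in{\cal T}$ let $\D$ be $\eps$ times the generator of
$\Om(x)\to\Om(x)e^{s\lambda^L(x)}$. A direct computation gives the exact
relations
\begin{equation}
\D S=\frac{\sqrt\ka}{L^2}\sum_{x,\mu}(L\nabla_\mu\lambda^L,J_\mu),\qquad
\D J_\mu=\eps\,\Pi(C_\mu\nabla_\mu\lambda^L)+\eps\,[J_\mu,\lambda^L].
\label{ward}
\end{equation}
By (\ref{IR}) the commutator contributes $O(\eps)$ to $\D X(h)$. Since
$C_\mu=1+O(\ka^{-1/2})$, we obtain
\begin{equation}
X(d\lambda)=\D S+O(L^{-1}),\qquad
\D X(h)=(h,d\lambda)_{L^2}+O(\ka^{-1/2}+L^{-1}).
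\label{stein2}
\end{equation}

\subsection{Convergence for $\ka\to\infty$}

Take $h=d\lambda+(m_0^2+d^*d)f$. From (\ref{W}) we have $Wh=d\lambda+m_0^2f$.
We add the two vector fields above. The sum $\D$ obeys, in mean square,
\[
X(h)-\D S\to0,\qquad \D X(h)\to w\equiv(h,Wh)_{L^2}.
\]
Eq.~(\ref{SD}) with $A=X(h)$ gives $\langle X(h)^2\rangle\to w$. With
$A=e^{isX(h)}$ it shows that $\chi(s)=\langle e^{isX(h)}\rangle$ obeys
\[
\chi'(s)=-s\,w\,\chi(s)+o(1),
\]
uniformly for bounded $s$. Hence $\chi(s)\to e^{-s^2w/2}$.

These $h$ are dense in $L^2$, also for $m_0=0$. Indeed a field orthogonal to
all of them has zero divergence and is annihilated by $m_0^2+d^*d$. Its Fourier
transform is then annihilated by $m_0^2+p^2$, so it vanishes. By (\ref{IR}) and
$0\le W\le1$, both limits extend to all $h\in L^2$. Joint convergence follows
from the linearity of $X$.

\subsection{The Condition is Necessary}

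Here $\ka>0$ is arbitrary. Take $\lambda\neq0$ along a fixed unit vector
$\tau\in\lie$. The commutator in (\ref{ward}) is orthogonal to $\tau$, so
eq.~(\ref{SD}) gives
\[
\langle X(d\lambda)^2\rangle
=\big\langle(\tau,C_0\tau)\big\rangle\,\|d\lambda\|^2_{L^2}+o(1).
\]
The function $1-(\tau,C\tau)$ is nonnegative on $G$. Its Haar mean is one,
because $\int C\tau\,dC$ is the derivative at $s=0$ of the constant
$\int Ce^{s\tau}dC$. Each $\Om(x)$ enters eight terms of the action, with values
in $[0,2\ka]$. Its conditional density, given all other variables, is therefore
at least $e^{-16\ka}$. Hence $\langle(\tau,C_0\tau)\rangle\le1-e^{-16\ka}$.

Suppose that $\ka$ is bounded along a subsequence. By Fatou's lemma any limit in
law of $X(d\lambda)$ along it has a second moment strictly below
$\|d\lambda\|^2_{L^2}$, which is the value required by (\ref{W}). This ends the
proof of Theorem \ref{th:main}.\qed

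\subsection{Comments}

\begin{enumerate}
\item The residue of (\ref{W}) at its pole is $m_0^2$ times the sum over the
three polarizations. For $m_0\to0$ the transverse ones drop out, while
$m_0\epsilon_{L\mu}\to p_\mu$. The scalars $\pi$ are therefore the limit of the
longitudinal modes. They are created by a gauge invariant field, so they are
physical. This is a metamorphosis in the sense of Ref.~\cite{F}, and it holds for
$M\ll p\ll1/a\ll M/g$ with no relation among the three ratios.
\item Refs.~\cite{Ch,RYZ} treat every $d\ge2$, and use stereographic or
logarithmic coordinates of $C_\mu$ in place of $J_\mu$. Our sharp condition is
for $J_\mu$ in $d=4$. For the truncated logarithm of Ref.~\cite{RYZ} we have
$|{\rm Log}\,C-\Pi C|\lesssim|C-1|^3$, and $\|C-1\|_6\lesssim\ka^{-1/2}$ by
(\ref{string}). For smooth $h$ of compact support, $X(h)$ then changes by
$O(L^2/\ka)$. Thus their field converges as soon as $g=o(a^2)$ at fixed $M$.
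\end{enumerate}

\section{The Vector Boson Mass and the Decoupling}
\label{sec:gap}

Let $\Delta$ be the energy gap in the channel of $J$, in lattice units. It is
the supremum of the rates $r$ such that all the functions
$\langle J^a_\mu(x)J^b_\nu(y+te_0)\rangle$ are $O(e^{-rt})$ for $t\to\infty$,
where $e_0$ is the unit vector in the time direction.

\begin{theorem}\label{th:gap}
(i) For every $\eta>0$ there is a $\ka_1$ such that $\Delta\le(1+\eta)Ma$
whenever $\ka\ge\ka_1$ and $Ma\le1/\ka_1$.
\par\noindent
(ii) If $G$ is semisimple and $\ka<1/14$, then $\Delta\ge-\ln(14\ka)$ for every
$\beta$.
\end{theorem}

Part (ii) is a high temperature estimate of a standard kind. We include it for
the comparison, using the random cluster representation \cite{ES}.

\begin{proof}
(i) Otherwise there is a sequence with $\ka\to\infty$, $L=1/(Ma)\to\infty$ and
$L\Delta>1+\eta$. Let $h$ have the single component $h_1=\tau b$, where $b\ge0$
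is a bump function supported in $x_0>0$. Let $c(t)$ be the correlation of the
time reflection of $X(h)$ with the translate of $X(h)$ by $t$ steps. The two
kinds of reflection positivity give $c(t)=\int_{[0,1]}z^t\,d\varrho(z)$ with
$\varrho\ge0$. The support lies in $z\le e^{-\Delta}$, so
$c(t)\le e^{-\Delta t}c(0)$.

By Theorem \ref{th:main}, $c(\lfloor Ls\rfloor)$ tends to a positive multiple of
\[
\int\frac{d^3k}{E}\,(1+k_1^2)\,e^{-Es}\,
\Big|\int d^4x\;b(x)\,e^{-Ex_0+i\vec k\cdot\vec x}\Big|^2,
\qquad E=\sqrt{1+\vec k^{\,2}} .
\]
The integrand is positive near $\vec k=0$, so this is not
$O(e^{-(1+\eta)s})$. We have a contradiction.

(ii) On the torus write the weight of each link, up to a constant, as
$1+(e^{\ka(1+(1,C))}-1)$. Call the link open when the second term is chosen.
Given the fields, the links are open independently, each with probability at
most $1-e^{-2\ka}\le2\ka$. Given $U$ and the open links, the law of $\Om$ is
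invariant under $\Om\to\Om R$, $R\in G$, on any union of clusters.

Consider two links at distance $r\geq1$, and rotate the clusters of the two ends
of the first. If these clusters do not touch the second link, the first $J$
becomes $R^\dg JR$ and the second is unchanged. The average over $R$ vanishes,
since $G$ is semisimple. The correlation is thus bounded by the probability of
an open self-avoiding path of $r$ steps from one of the two ends. This is at
most $16\cdot7^{r-1}(2\ka)^r$.
\end{proof}

The limit considered in Ref.~\cite{F} is $M\to0$ at fixed $g$. At fixed cut-off
it has $\ka\to0$, so it falls under (ii), and the longitudinal mode disappears
from the channel of $J$. The limit $M\to0$ at fixed large $Ma/g$ falls under
(i), and light states survive. In particular, for semisimple $G$ the function
$\ka\mapsto\limsup_{\beta\to\infty}\Delta$ is positive for $\ka<1/14$ and
vanishes for all large $\ka$. It cannot be analytic.

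\section{Conclusions}

In four dimensions the St\"uckelberg theory reproduces its tree-level vector
field exactly when $Ma/g\to\infty$. For the Proca limit at fixed $M$ this
replaces the condition $g=O(a^{200})$ by the necessary and sufficient one
$g=o(a)$. The proof needs no expansion and no clustering assumption.

The result is uniform as $M$ becomes negligible with respect to the momenta.
Therefore the nonlinear realization of the gauge group does not by itself
exclude the metamorphosis of the longitudinal modes. Metamorphosis takes place
when the cut-off is far below $M/g$, and decoupling when it is far above.

We have not treated the transition region $Ma\sim g$. A lower bound on $\Delta$
that matches Theorem \ref{th:gap}(i), and the existence of a thermodynamic
singularity at nonzero $g$, are left open.

\appendix

\section{Proof of the Gauss Law}
\label{app:gauss}

We first treat one layer of temporal links, between the slices $Y$ and $Y'$.
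Here $f$ denotes the spatial factor of the profile, $y=x+i$ and $U=U(x,i)$. All
sums have $O(L^3)$ terms. Let $\Phi=K_k^{\{1,2,3\}}\Om$ with $L\le2^k<2L$, and
\[
\xi=\tfrac12\Pi(\Phi f\Phi^\dg),\qquad
\xi'=\tfrac12\Pi(\Phi'f\Phi'^\dg),\qquad \zeta=\xi+\xi' .
\]
Let $\D$ generate the flow $U(x,0)\to e^{s\xi(x)}U(x,0)e^{s\xi'(x)}$. Since
$\xi$ and $\xi'$ do not depend on temporal links, the flow preserves the Haar
measure. It commutes with gauge transformations, so we may set $U(x,0)=1$ after
differentiating.

Put $D_i\xi(x)=U\xi(y)U^\dg-\xi(x)$. Then
$D_i\xi=\frac12\Pi\big(T_i\Phi\,f(y)\,(T_i\Phi)^\dg-\Phi f(x)\Phi^\dg\big)$, and
Lemma \ref{lem:order} gives
\begin{equation}
\xi=\tfrac12\Om f\Om^\dg+O(\ka^{-1/2}),\qquad
D_i\xi=\tfrac12\Om\,\nabla_if\,\Om^\dg+O(\eps).
\label{A1}
\end{equation}
The same relations hold for $\xi'$ and $D_i\xi'$, because
$\Om'-\Om=O(\ka^{-1/2})$, $U'-U=O(\beta^{-1/2})$ and $\nabla f=O(1/L)$. In
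particular
\begin{equation}
V_i\equiv\zeta(x)U'-U\zeta(y)=\zeta(x)(U'-U)-(D_i\zeta)U
=-\Om\,\nabla_if\,\Om^\dg U+O(\eps).
\label{A2}
\end{equation}
Define
\[
\Gamma=\ka\sum_x(f,J_0)-\beta\sum_{x,i}(\nabla_if,E_i),\qquad
q=\ka\sum_x|f|^2+\beta\sum_{x,i}|\nabla_if|^2 .
\]
By eq.~(\ref{SD}),
\begin{equation}
\|\D S-\Gamma\|^2=\langle\D^2S\rangle-2\langle\D\Gamma\rangle
+\langle\Gamma^2\rangle .
\label{A3}
\end{equation}
We compare each expectation with $q$. The errors per site will be
$O(\sqrt\ka+\beta\eps/L)$. Since $\ka L^2\le\beta$, they add up to $O(\Lambda)$
with $\Lambda=\beta L\ka^{-1/2}$.

\medskip\noindent
{\sl First term.} With $\vartheta=\xi^2+2\xi\xi'+\xi'^2$ we have
\[
\D^2S=\ka\sum\Big[|\zeta|^2+(\Om'-\Om,\vartheta\Om')\Big]
+\beta\sum\Big[|V_i|^2
+\big(U'-U,\ \vartheta(U'-U)-(D_i\vartheta)U\big)\Big].
\]
The matrix $\vartheta$ is bounded, and $D_i\vartheta=O(1/L)$ by (\ref{A1}).
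Eqs.~(\ref{A1}) and (\ref{A2}) give $\langle\D^2S\rangle=q+O(\Lambda)$.

\medskip\noindent
{\sl Second term.} Using also $U\Om(y)=\Om(x)+O(\ka^{-1/2})$, we find
\[
\D J_0=\Pi(\Om^\dg\zeta\Om')=f+O(\ka^{-1/2}),\qquad
\D E_i=\Pi\big(\Om(y)^\dg U^\dg V_i\,\Om'(y)\big)=-\nabla_if+O(\eps).
\]
Hence $\langle\D\Gamma\rangle=q+O(\Lambda)$.

\medskip\noindent
{\sl Third term.} By (\ref{Etemp}) $\Gamma$ is an odd polynomial, and
$\delta\Gamma$ is a sum of orthogonal terms of three kinds. The noise of
$\Om(y)$ alone has a coefficient of modulus at most
$\ka|f(y)|+O(\sqrt\beta/L)$, and it contributes at most
$\ka|f(y)|^2+O(\beta\eps/L)$ to $\|\delta\Gamma\|^2$. The noise of $U(x,i)$ alone
has a coefficient of modulus $\beta|\nabla_if|$, and it contributes
$\beta|\nabla_if|^2$. The product of the two noises contributes
$O(\beta^2L^{-2}/(\ka\beta))=O(\beta\eps^2)$. Lemma \ref{lem:odd} gives
$\langle\Gamma^2\rangle\le q+O(\Lambda)$. Here it matters that the constant in
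that lemma is exactly one.

\medskip
The three terms $q$ cancel in (\ref{A3}), so $\|\D S-\Gamma\|^2\lesssim\Lambda$.
Moreover
\[
\D S=-\ka\sum(\Om,\zeta\Om')
-\beta\sum\big[(U,\zeta(x)U')+(U',U\zeta(y))\big]
\]
is odd, since $\zeta$ is anti-Hermitian and symmetric in $Y,Y'$. For the full
profile $c_0(x_0)f$ we sum the time translates of $\D$ with the weights $c_0(t)$.
Lemma \ref{lem:sum} bounds the squared error by
$O(L\Lambda)=O(\beta L^2\ka^{-1/2})$. This proves Proposition
\ref{prop:gauss}.\qed

\section{Proof that the Electric Field is a Curl}
\label{app:curl}

By symmetry we take $i=1$. Let $\ell=2^k$, $k\ge0$, be the smallest power of two
with $\ell\ge L\ka^{-1/4}$. We smear in the directions $I=\{2,3\}$ only, drop the
superscript $I$, and set $\Psi=K_k\Om$. Then $\Psi(x)$ depends only on the
$(2,3)$-plane through $x$. It is therefore a function of a single slice for both
the directions $0$ and $1$. With $\omega^2=\ka^{1/2}\eps^2$ we have
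\begin{equation}
\frac1{\ka\ell^2}\le\omega^2,\qquad\frac1\beta\le\omega^2,\qquad
\frac{\ell^2}\beta\le\frac4\ka,\qquad \ell-1\le2L\ka^{-1/4}.
\label{B0}
\end{equation}

In the temporal gauge put $\widetilde\Psi=T_1\Psi$. Expansion of the product
gives the exact identity
\begin{equation}
\nabla_0J_1[\Psi]-\nabla_1J_0[\Psi]=E_1[\Psi]+Q,\qquad
Q=\Pi\big((\Psi-\widetilde\Psi')^\dg(\Psi'-\widetilde\Psi)\big),
\label{B1}
\end{equation}
and $Q$ is odd. For a profile $u$ we shall prove
\begin{align}
\Big\|\sum_{x_\nu=0}(u,J_\nu[\Psi]-J_\nu)\Big\|^2&\lesssim L^3\ka^{-3/2},
\qquad\nu=0,1,\label{Ba}\\
\Big\|\sum_{x_0=0}(u,E_1[\Psi]-E_1)\Big\|^2&\lesssim L^3\omega^2/\ka,
\label{Bb}\\
\Big\|\sum_{x_0=0}(u,Q)\Big\|^2&\lesssim L^3\omega^2/\ka .
\label{Bc}
\end{align}
These bounds imply the proposition. By Lemma \ref{lem:sum} the sum over slices
multiplies each of them by $O(L)$. Summation by parts in (\ref{B1}) moves the
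differences onto $u$, which gives (\ref{Ba}) a further factor $L^{-2}$. All the
squared errors are then $O(L^2\ka^{-3/2})$, as required.

In each case the observable is an odd polynomial. By Lemma \ref{lem:odd} it
suffices to bound its response $\delta$ to the noise. We write $Z_\Om$ and $Z_U$
for the noise of site and link variables.

\subsection{The Noise of $\Psi$}

Choose independently a path of $K_k$ from $x$ and one from $z$. Let $p(x,z)$ be
the probability that they end at the same site, and $N(x,z)$ the mean number of
links they share. By (\ref{cov}),
\begin{equation}
|{\rm Cov}(\delta\Psi(x),\delta\Psi(z))|\lesssim
\rho(x,z)\equiv\frac{p(x,z)}\ka+\frac{N(x,z)}\beta .
\label{B2}
\end{equation}
We have
\begin{equation}
p\le\ell^{-2},\quad\sum_zp=1,\quad N\le2\ell,\quad
\sum_zN\le4(\ell-1)^2,\quad\sum_zN^2\lesssim\ell^2 .
\label{B3}
\end{equation}
The first four bounds hold because the end point is uniform in a square and the
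length is at most $2(\ell-1)$. For the last one let $\theta_j(l)$ be the
probability that the path from the origin uses the link $l$ during the factor
$H_j$. That stage starts at a uniform point of $[0,2^j)^2$. Hence
$\theta_j\lesssim2^{-j}$, and $\theta_j$ is supported on $O(4^j)$ links. Thus
$\sum_l\theta_j\lesssim2^j$ and $\sum_l\theta_j^2\lesssim1$. Since $N$ is the
autocorrelation of $\sum_j\theta_j$, Young's inequality gives
$(\sum_zN^2)^{1/2}\lesssim\sum_{j,j'<k}2^{\min(j,j')}\lesssim\ell$.

By (\ref{B0}) and (\ref{B3}), $\sum_z\rho\lesssim1/\ka$. For coefficients $c(x)$
that do not depend on the noise, the Schur test gives
\begin{equation}
\EZ\Big|\sum_x(c,\delta\Psi)\Big|^2\lesssim\frac1\ka\sum_x|c|^2 .
\label{B4}
\end{equation}
In both the directions $0$ and $1$, eq.~(\ref{string}) gives
\begin{equation}
\|\Psi'-\Psi\|_6^2+\|\delta\Psi\|_6^2\lesssim\rho_0\equiv
\frac1{\ka\ell^2}+\frac\ell\beta,\qquad\mbox{where}\quad
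\rho_0\lesssim\frac1\ka,\quad\frac\ell\beta\,\rho_0\lesssim\omega^2 .
\label{B5}
\end{equation}

\subsection{Removal of the Smearing}

For (\ref{Ba}) the response is
$\sum(\Psi'u^\dg,\delta\Psi)-\sum(\Om'u^\dg,Z_\Om)$. The part of $\delta\Psi$
without link noise is $K_kZ_\Om$. Together with the second sum it contributes
\[
\frac1\ka\sum_y\big\|K_k^\dg(\Psi'u^\dg)(y)-\Om'(y)u(y)^\dg\big\|^2 .
\]
Here $(K_k^\dg c)(y)$ is the average of $U_\gamma^\dg c(x)$ over the paths that
end at $y$. By Lemma \ref{lem:order}(i),
$U_\gamma^\dg\Psi'(x)=\Om'(y)+O(\ka^{-1/2})$. By (\ref{B0}),
$|u(x)-u(y)|\lesssim\ka^{-1/4}$. The contribution is therefore
$O(L^3\ka^{-3/2})$.

For the rest of $\delta\Psi$, only sets $A$ that contain a link occur in
(\ref{cov}). Its covariance is $O(N/\beta)$, so it contributes
$O(L^3(\ell-1)^2/\beta)=O(L^3\ka^{-3/2})$. This proves (\ref{Ba}).

For (\ref{Bb}) we use (\ref{Etemp}). The link $U=U(x,1)$ does not occur in
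$\Psi$. With all site fields at $y=x+1$, the response of $E_1[\Psi]-E_1$ is the
projection of
\[
\delta\Psi^\dg(U^\dg U'-1)\Psi'-Z_\Om^\dg(U^\dg U'-1)\Om'
+\Big[(\Psi+\delta\Psi)^\dg Z_U^\dg U'\Psi'
-(\Om+Z_\Om)^\dg Z_U^\dg U'\Om'\Big].
\]
The first two terms contribute $O(L^3/(\ka\beta))$, by (\ref{B4}) and
$\|U'-U\|^2\lesssim1/\beta$. The brackets at different $x$ are orthogonal, since
each is linear in its own $Z_U$. Each has squared norm $O(1/(\ka\beta))$, by
Lemma \ref{lem:order}(i) and (\ref{B5}). This proves (\ref{Bb}).

\subsection{A Multiscale Estimate}

For the term $Q$ the bound (\ref{B4}) is too crude. We need the following
improvement.

\begin{lemma}\label{lem:multi}
Let $D$ be one of $T_0-1$, $T_1-1$ and $T_1^{-1}-1$. Let $u$ be a bounded
deterministic matrix function on the slice $x_0=0$, supported in a box of side
$O(L)$. Then $c=(D\Psi)u$ obeys
\[
\Big\|\sum_x(c,\delta\Psi)\Big\|^2\lesssim L^3\omega^2/\ka .
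\]
\end{lemma}

\begin{proof}
We first show that, for $0\le j\le k$,
\begin{equation}
\|(K_j^\dg c)(y)\|^2\lesssim2^{k-j}\,\omega^2 .
\label{B6}
\end{equation}
The left side is gauge invariant. For this step only, we use the axial gauge in
the direction of $D$, so that $D\Psi=\Psi'-\Psi$. Let $P_x$ be the transporter
from $x$ to $y$ in $K_j$. Then
$K_j^\dg c={\rm Av}\,P_x^\dg(\Psi'-\Psi)(x)u(x)$, where the average is over a
square of $4^j$ sites. We write
\[
2K_j^\dg c=R+{\rm Av}\,(P-P')^\dg(\Psi'-\Psi)u,\qquad
R={\rm Av}\,(P+P')^\dg(\Psi'-\Psi)u .
\]
The polynomial $R$ is odd, and
\[
\delta R=-{\rm Av}\,(P+P')^\dg\,\delta\Psi\,u
+{\rm Av}\,\delta P^\dg(\Psi'-\Psi-\delta\Psi)u .
\]
By H\"older's inequality, (\ref{string}) and (\ref{B5}), the terms with $P-P'$ or
$\delta P$ have squared norm $O(\ell\rho_0/\beta)=O(\omega^2)$. By (\ref{B2}),
the squared norm of the remaining term is at most a constant times
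\[
16^{-j}\sum_{x,z}\rho(x,z)\le\frac1{\ka\ell^2}
+\frac{2^{-j}}\beta\Big(\sum_zN^2\Big)^{1/2}\lesssim2^{k-j}\omega^2 .
\]
Lemma \ref{lem:odd} now gives (\ref{B6}).

We return to the temporal gauge and split $\delta\Psi$ by its degree in the
noise. The linear part is
\[
K_kZ_\Om+\sum_{j<k}K_j\,\dot H_j\,\Theta_{j+1},\qquad
\Theta_{j+1}=H_{j+1}\cdots H_{k-1}\Om,
\]
where $\dot H_j$ is the first variation of $H_j$. The field $\Theta_{j+1}$ is
bounded. So $(\dot H_j\Theta_{j+1})(y)$ is a combination, with bounded
coefficients, of the noise on $O(2^j)$ links, and each link occurs for $O(2^j)$
sites $y$. By the Schur test the $j$-th term, paired with $c$, has noise variance
$O(4^j\beta^{-1}\sum_y|K_j^\dg c|^2)$. The first term has noise variance
$\ka^{-1}\sum_y|K_k^\dg c|^2$. By (\ref{B6}) and the triangle inequality, the
linear part has norm at most a constant times
\[
L^{3/2}\omega\Big(\frac1{\sqrt\ka}
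+\frac1{\sqrt\beta}\sum_{j<k}2^j\,2^{(k-j)/2}\Big)
\lesssim L^{3/2}\omega\Big(\frac1{\sqrt\ka}+\frac\ell{\sqrt\beta}\Big)
\lesssim\frac{L^{3/2}\omega}{\sqrt\ka}.
\]

For the part of higher degree, only sets with $|A|\ge2$ occur in (\ref{cov}).
Every pair of shared variables contains one of at most $2\ell$ links. The
covariance of this part is therefore $O(\rho\,\ell/\beta)$. By the Schur test and
(\ref{B5}), its contribution to the squared norm is
$O(L^3\rho_0\ell/(\ka\beta))=O(L^3\omega^2/\ka)$.
\end{proof}

\subsection{The Quadratic Term}

With $U=U(x,1)$ and $y=x+1$ we have
\begin{align*}
\delta Q&=\Pi\Big(\delta\Psi^\dg(\Psi'-\widetilde\Psi)
-(\Psi-\widetilde\Psi')^\dg\delta\widetilde\Psi
-\delta\Psi^\dg\,\delta\widetilde\Psi\Big),\\
\delta\widetilde\Psi(x)&=U\,\delta\Psi(y)+Z_U(\Psi+\delta\Psi)(y).
\end{align*}
We pair $\delta Q$ with $u$ and estimate four contributions.

\begin{enumerate}
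\item In the first term $\Psi'-\widetilde\Psi=(T_0-1)\Psi-(T_1-1)\Psi$, so Lemma
\ref{lem:multi} applies.

\item In the second term the coefficient of $\delta\Psi(y)$ is, up to the sign,
$U^\dg(\Psi-\widetilde\Psi')(x)\,u(x)$, and
\[
U^\dg(\Psi-\widetilde\Psi')(x)
=(T_1^{-1}-1)\Psi(y)-(T_0-1)\Psi(y)-(U^\dg U'-1)\Psi'(y).
\]
Lemma \ref{lem:multi} applies to the first two pieces. By (\ref{B4}) the third
contributes $O(L^3/(\ka\beta))$.

\item The terms $(\Psi-\widetilde\Psi')^\dg Z_U(\Psi+\delta\Psi)$ at different $x$
are orthogonal. Since $\Psi-\widetilde\Psi'=O(\ka^{-1/2})$ by (\ref{B5}), they
contribute $O(L^3/(\ka\beta))$.

\item In $\delta\Psi^\dg\delta\widetilde\Psi$ the two factors are centered and
depend on disjoint sets of noise variables. Two terms with different $x_1$ are
orthogonal: the one with the smaller $x_1$ is centered in the noise of its own
plane, on which the other does not depend. For equal $x_1$ the covariance
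factorizes, and it is $O\big(\rho(x,z)[\rho(x,z)+\delta_{xz}/\beta]\big)$. By
(\ref{B3}) and (\ref{B5}) the contribution is at most a constant times
\[
L^3\Big(\frac1{\ka^2\ell^2}+\frac{\ell^2}{\beta^2}+\frac1{\ka\beta}\Big).
\]
\end{enumerate}

By (\ref{B0}) each contribution is $O(L^3\omega^2/\ka)$. This proves (\ref{Bc}),
and with it Proposition \ref{prop:curl}.\qed

\end{document}
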